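\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{mathtools}
\usepackage{enumerate}
\usepackage[utf8]{inputenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\bd}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\psh}{\mathcal{PSH}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\sub}{\mathcal{S}}
\newcommand{\Umax}{\overline{U}}
\newcommand{\Umin}{\underline{U}}
\newcommand{\suchthat}{\mathrel{;}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\set{\{}{\}}

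\title[Maximal plurisubharmonic functions beyond tameness]{Maximal plurisubharmonic functions with unbounded boundary values: beyond tameness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On B-regular domains in $\C^n$, $n\ge2$, we solve the Dirichlet problem for maximal plurisubharmonic functions for all continuous data that equal $+\infty$ only on a b-pluripolar set, whatever their growth. We characterize uniqueness, and give a sharp weak-type condition, weaker than tameness, for uniqueness and continuity outside a pluripolar set. On strictly pseudoconvex and on convex B-regular domains, data that extend plurisuperharmonically across the boundary have a unique solution, which is continuous everywhere. In contrast, the solution in the ball can be discontinuous for tame data, and without tameness the Perron--Bremermann envelope can be discontinuous on a set of almost full measure.
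\end{abstract}

\maketitle

\section{Introduction}

Tame functions were brought into pluripotential theory by Nilsson and Wikstr\"om~\cite{NW}, as a source of unbounded data $f$ for the Dirichlet problem
\begin{equation}\label{eq:D}
  u\in\psh(\Omega)\text{ is maximal},\qquad \lim_{\Omega\ni z\to p}u(z)=f(p)\quad\text{for all }p\in\bd\Omega .
\end{equation}
A function $\phi\ge0$ is \emph{tame} if there is a plurisuperharmonic $\psi\ge0$ such that $\phi\le\eps\psi+C_\eps$ for every $\eps>0$ (see \cite[Theorem~3.2]{NW} and \cite[Lemma~2.2]{N22}). Their main result, \cite[Theorem~4.2]{NW}, concerns a B-regular domain $\Omega$ and a tame plurisuperharmonic $\phi$ which is continuous on $\bar\Omega$ in the extended sense. It states that
\[
  P\phi=\sup\set{u\in\psh(\Omega)\suchthat u\le\phi}
\]
is the only solution of \eqref{eq:D} with $f=\phi|_{\bd\Omega}$, and that it is continuous outside a pluripolar set. We will weaken the hypothesis of this theorem and decide whether its conclusion can be strengthened.

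Two examples indicate what to expect.

\begin{example}\label{ex:disc}
Let $q=\log(2/\abs{1-z_1})$, which is tame. On the unit disc, we can add any positive multiple of the Poisson kernel with pole at $1$ to $q$ without changing its boundary values. So for $n=1$, uniqueness holds only among functions below $q$. On the unit ball $\B\subset\C^2$ no such restriction is needed. The closed discs $\set{z_1=c}$, $\abs c<1$, avoid the singular point, so every plurisubharmonic function with the boundary values of $q$ lies below $q$.
\end{example}

\begin{example}\label{ex:two}
Uniqueness can still fail in $\B$. As observed at the end of \cite{NW}, the maximal functions
\[
  q+\frac{1-\abs{z_1}^2}{\abs{1-z_1}^2}\qquad\text{and}\qquad q+\frac{\abs{z_2}^2}{\abs{1-z_1}^2}
\]
have the same boundary values. These are of size $O(1/\abs{1-z_1})$.
\end{example}

In Section~\ref{sec:max} we show that the effect in Example~\ref{ex:disc} is present on every B-regular domain when $n\ge2$. In Section~\ref{sec:const} we show that a bound by a multiple of the smallest solution improves itself to a bound by that solution.

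Section~\ref{sec:dirichlet} treats the Dirichlet problem. For finite continuous data the theory is due to Bremermann, Walsh, Bedford and Taylor, Sibony and B\l ocki; see \cite{Bl,Kl,Si}. For tame data, Nilsson~\cite{N22} proved continuity on the open set where $\psi$ is locally bounded, and allowed a nonzero Monge--Amp\`ere measure. Discontinuous data, which we do not consider, are studied in \cite{N25,DLH}. Dao and Nguyen~\cite{DN} obtained existence when $f$ has a superharmonic extension, and continuity under a deformation hypothesis. The uniqueness statements of \cite{N22,DN} apply to functions below a given obstacle. Our main result, Theorem~\ref{thm:main}, needs no majorant, either for the data or for the solution. It gives a necessary and sufficient condition for existence, which holds whenever $\set{f=+\infty}$ is b-pluripolar, and in that case a necessary and sufficient condition for uniqueness. It also replaces tameness by the requirement that the pluriharmonic measure of $\set{f\ge k}$ be $o(1/k)$, at one point and along a subsequence. In the ball this covers all data of size $o(1/\abs{1-z_1})$, which is optimal by Example~\ref{ex:two}.

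The case $f=-\log\abs F$ corresponds to the Green function $G_F$ with poles along the divisor of a holomorphic function $F$. L\'arusson and Sigurdsson \cite[Theorem~3.9]{LS} stated that on B-regular domains $G_F$ is continuous outside a pluripolar set if $F$ is continuous up to the boundary, and later reported a gap in the proof. For $F$ holomorphic near $\bar\Omega$, continuity was proved for special divisors in \cite{Di,DN}. Dao, Nguyen and Tran~\cite{DNT} proved it for reduced divisors on B-regular domains which are convexifiable, or more generally have a suitable inward deformation. Theorem~\ref{thm:extend} contains the latter continuity result and also covers every strictly pseudoconvex domain. It allows any function which is plurisuperharmonic near $\bar\Omega$ in place of $-\log\abs F$.

Section~\ref{sec:examples} shows that these results are sharp. The remark after \cite[Theorem~4.2]{NW} raises the possibility that $P\phi$ is continuous everywhere for tame $\phi$. Wikstr\"om~\cite{W26} showed, on a Hartogs domain, that bounded minorants need not recover a tame function at every point, and noted that the continuity question remained open. Theorem~\ref{thm:tame} answers it in the negative, in the ball. Theorem~\ref{thm:green} shows that without tameness the discontinuity set can have almost full measure. In particular, the statement in \cite{LS} is false.

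\section{Subsolutions and a maximum principle}\label{sec:max}

From now on, $n\ge2$ and $\Omega\subset\C^n$ is a bounded B-regular domain. We fix a continuous function $f\colon\bd\Omega\to[0,+\infty]$ and put $E=\set{f=+\infty}$. Continuous data with values in $(-\infty,+\infty]$ reduce to this case by adding a constant. Plurisubharmonic functions are not identically $-\infty$, and $u^*$, $u_*$ denote the semicontinuous regularizations on $\bar\Omega$ of a function $u$ on $\Omega$. The set $E$ is \emph{b-pluripolar}~\cite{DW} if $\psi_*=+\infty$ on $E$ for some plurisuperharmonic $\psi\ge0$. The \emph{subsolutions} are the members of
\[
  \sub(f)=\set{u\in\psh(\Omega)\suchthat u^*\le f\text{ on }\bd\Omega}.
\]
Nothing is assumed about their growth near $E$.

We will often use the comparison property of a maximal function $U$ (see \cite[Section~3.1]{Kl}): if $W\subset\Omega$ is open, $u\in\psh(W)$ and $\limsup(u-U)\le0$ at $\bd W$, then $u\le U$ on $W$.

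\subsection{The operator $Q$}

Write $\psh^c=\psh(\Omega)\cap C(\bar\Omega)$. For a lower semicontinuous $h\colon\bd\Omega\to(-\infty,+\infty]$, let
\[
  Qh(z)=\sup\set{v(z)\suchthat v\in\psh^c,\ v\le h\text{ on }\bd\Omega},\qquad z\in\bar\Omega .
\]
If $h$ is finite and continuous, then $Qh$ belongs to $\psh^c$, is maximal, equals $h$ on $\bd\Omega$, and majorizes every plurisubharmonic $u$ with $u^*\le h$ on $\bd\Omega$ \cite{Si,Bl}. In general $Qh$ is therefore lower semicontinuous and equal to $h$ on $\bd\Omega$. The continuous solutions $u_k=Q(\min\set{f,k})$, $k=1,2,\dots$, increase to $Qf$.

For $z\in\Omega$, let $\mathcal J_z$ be the set of probability measures $\nu$ on $\bd\Omega$ such that $v(z)\le\int v\,d\nu$ for all $v\in\psh^c$. The pluriharmonic measure of $\set{f\ge k}$ is
\[
  \omega_k(z)=\inf\set{\psi(z)\suchthat -\psi\in\psh^c,\ \psi\ge0,\ \psi\ge1\text{ on }\set{f\ge k}},\qquad z\in\bar\Omega .
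\]
It is upper semicontinuous, takes values in $[0,1]$, and decreases with $k$. We call the functions $\psi$ in this infimum \emph{competitors} for $\omega_k$.

\begin{proposition}\label{prop:basic}
Let $h\ge0$ be lower semicontinuous on $\bd\Omega$, let $\psi\ge0$ be plurisuperharmonic on $\Omega$, and let $z\in\Omega$.
\begin{enumerate}[(1)]
\item $Qh(z)=\inf\set{\int h\,d\nu\suchthat\nu\in\mathcal J_z}$.
\item If $u\in\psh(\Omega)$ is bounded above and $u^*\le h$ on $\bd\Omega$, then $u\le Qh$.
\item If $\psi_*\ge h$ on $\bd\Omega$, then $\int h\,d\nu\le\psi(z)$ for all $\nu\in\mathcal J_z$.
\item If $\psi_*\ge M>0$ on $\set{f\ge k}$, then $\omega_k(z)\le\psi(z)/M$.
\item If $\psi_*=+\infty$ on $E$ and $\psi(z)<+\infty$, then $\omega_k(z)\to0$.
\item If $p\in\bd\Omega$ and $f(p)<k$, then $\omega_k(p)=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Edwards' theorem (see \cite{W01} and \cite[Theorem~4.1]{NW}) says that for a lower semicontinuous $g\colon\bar\Omega\to(-\infty,+\infty]$, the supremum at $z$ of the minorants of $g$ in $\psh^c$ equals the infimum of $\int g\,d\nu$ over the Jensen measures on $\bar\Omega$ for $\psh^c$ with barycenter $z$. Taking $g=h$ on $\bd\Omega$ and $g=+\infty$ on $\Omega$ gives (1).

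For (2), let continuous functions $h_j$ increase to $h$. By compactness, $u^*\le h_j+\eps$ on $\bd\Omega$ for large $j$, so $u\le Qh+\eps$.

Next let $g_j\ge0$ be continuous and increase to $\psi_*$ on $\bd\Omega$. The functions $\psi_j=-Q(-g_j)$ are continuous and plurisuperharmonic, equal $g_j$ on $\bd\Omega$, and satisfy $0\le\psi_j\le\psi$. Hence $\int g_j\,d\nu\le\psi(z)$, which gives (3). In (4), $\psi_j/(M-\eps)$ is a competitor for $\omega_k$ when $j$ is large. For (5), note that for each $M$ the open set $\set{\psi_*>M}$ contains $\set{f\ge k}$ for large $k$, and use (4). For (6), use the competitor $-Q(-g)$, where $g\ge0$ is continuous, $g(p)=0$ and $g=1$ on $\set{f\ge k}$.
\end{proof}

\subsection{The maximum principle}

The next lemma fails for $n=1$. It is a form of the maximum principle for $q$-plurisubharmonic functions \cite{Sl}, and is related to the theory of removable boundary singularities in \cite{St}. We give a direct proof.

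\begin{lemma}\label{lem:max}
Let $\rho\in\psh^c$, $u\in\psh(\Omega)$ and $c,M\in\mathbb R$. If $u^*\le M$ on $\bd\Omega\cap\set{\rho>c}$, then $u\le M$ on $\Omega\cap\set{\rho>c}$.
\end{lemma}

\begin{proof}
Suppose that $\rho(z_0)>c$ and $u(z_0)>M$. Fix $a$ with $c<a<\rho(z_0)$ and put $W=\Omega\cap\set{\rho>a}$. Since $u^*<+\infty$ on the compact set $\set{\rho\ge a}$, the function $u$ is bounded above on $W$. Consider
\[
  \Phi=u+\eps\log(\rho-a)+\eps\abs z^2\qquad\text{on }W .
\]
It tends to $-\infty$ at the points of $\bd W$ where $\rho=a$, and its upper limit is at most $M+C\eps$ at the other points of $\bd W$. For small $\eps>0$, the set $\set{\Phi\ge\Phi(z_0)}$ is thus compact in $W$. Let $G\Subset W$ be an open set containing it.

Let $u_\delta\searrow u$ and $\rho_\delta\searrow\rho$ be smooth plurisubharmonic regularizations near $\bar G$, and form $\Phi_\delta$ from them. Since $\Phi_\delta\searrow\Phi$, for small $\delta$ we have $\Phi_\delta<\Phi(z_0)\le\Phi_\delta(z_0)$ on $\bd G$. So $\Phi_\delta$ has a local maximum at some $x\in G$. As $n\ge2$, there is a vector $\xi\ne0$ annihilated by $\bd\rho_\delta(x)$. The Levi form of $\Phi_\delta$ at $x$ in the direction $\xi$ is at least $\eps\abs\xi^2>0$, which is impossible at a maximum.
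\end{proof}

\begin{proposition}\label{prop:key}
Every $u\in\sub(f)$ satisfies
\[
  u\le k\qquad\text{and}\qquad u\le u_k+k\omega_k\qquad\text{on }\Omega\cap\set{\omega_k<1}.
\]
\end{proposition}

\begin{proof}
Let $\psi$ be a competitor for $\omega_k$ and let $W=\Omega\cap\set{\psi<1}$. On $\bd\Omega\cap\set{\psi<1}$ we have $u^*\le f<k$, so Lemma~\ref{lem:max} with $\rho=-\psi$ gives $u\le k$ on $W$.

Now consider the plurisubharmonic function $u-k\psi$ on $W$, and let $p\in\bd W$. If $\psi(p)=1$, its upper limit at $p$ is at most $0\le u_k(p)$. Otherwise $p\in\bd\Omega$ and $f(p)<k$, and the upper limit is at most $f(p)=u_k(p)$. Since $u_k$ is maximal, $u\le u_k+k\psi$ on $W$. It remains to take the infimum over $\psi$.
\end{proof}

\begin{corollary}\label{cor:below}
If $\phi$ is plurisuperharmonic on $\Omega$ and $\phi_*\ge f$ on $\bd\Omega$, then $E$ is b-pluripolar and $u\le\phi$ for every $u\in\sub(f)$.
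\end{corollary}

\begin{proof}
We have $\phi\ge0$ and $\phi_*=+\infty$ on $E$. Since $(u-\phi)^*\le0$ on $\bd\Omega\setminus E$, Lemma~\ref{lem:max} gives $u-\phi\le0$ on $\set{\omega_k<1}$ for each $k$. By Proposition~\ref{prop:basic}(5) these sets cover almost all of $\Omega$. As $u-\phi$ is plurisubharmonic, the inequality holds everywhere.
\end{proof}

The uniqueness proof in \cite{NW} uses that every solution lies below $\phi$. Corollary~\ref{cor:below} justifies that step for $n\ge2$.

\section{Removing multiplicative constants}\label{sec:const}

A positive harmonic function which is dominated by a quasibounded harmonic function is itself quasibounded. The following lemma is a nonlinear substitute for this fact.

\begin{lemma}\label{lem:const}
Let $h\ge f$ be lower semicontinuous on $\bd\Omega$, and let $u\in\sub(f)$ satisfy $u\le Qh+C$ near $E$ for some constant $C$. Then
\[
  u(z)\le\int f\,d\nu
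\]
for all $z\in\Omega$ and all $\nu\in\mathcal J_z$ with $\int h\,d\nu<+\infty$.
\end{lemma}

\begin{proof}
Fix $m>0$ and let $g=f+(2h-m)^+$. This function is lower semicontinuous and $g\ge2h-m$, so $Qg\ge2Qh-m$. Since $Qh$ tends to $+\infty$ at $E$, we get $Qg\ge Qh+C\ge u$ near $E$.

Let $W=\set{x\in\Omega\suchthat\dist(x,E)>\delta}$, where $\delta$ is so small that $z\in W$ and $u\le Qg$ on $\Omega\setminus W$. On $\bd W\cap\bd\Omega$ the function $f$ is finite and $u^*\le f\le g=Qg$. Thus $u^*<+\infty$ and $u^*\le Qg$ on the whole compact set $\bd W$.

The family defining $Qg$ consists of continuous functions and is closed under finite maxima. Given $\eps>0$, it therefore has a member $v$ with $u^*<v+\eps$ on $\bd W$. Replacing $v$ by $Q(v|_{\bd\Omega})$, we may assume that $v$ is maximal. Then $u\le v+\eps$ on $W$, and
\[
  u(z)\le\int v\,d\nu+\eps\le\int f\,d\nu+\int(2h-m)^+\,d\nu+\eps .
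\]
Let $\eps\to0$ and $m\to\infty$, and use dominated convergence.
\end{proof}

\begin{corollary}\label{cor:const}
Suppose that $Qf$ is locally bounded in $\Omega$. If $u\in\sub(f)$ and $u\le C(1+(Qf)^*)$ for some $C\ge1$, then $u\le(Qf)^*$.
\end{corollary}

\begin{proof}
The set $\set{Qf<(Qf)^*}$ is pluripolar \cite{BT}, so some plurisubharmonic $v\le0$ equals $-\infty$ on it. Then $u+\eps v\le Q(Cf)+C$. Lemma~\ref{lem:const} with $h=Cf$ and Proposition~\ref{prop:basic}(1) give $u+\eps v\le Qf$. Letting $\eps\to0$, we obtain $u\le(Qf)^*$ almost everywhere, hence everywhere.
\end{proof}

\section{The Dirichlet problem with unbounded data}\label{sec:dirichlet}

On $\Omega$ we define
\[
  \Umin=(Qf)^*,\qquad \Umax=\sup\set{u\suchthat u\in\sub(f)},\qquad \Lambda=\liminf_{k\to\infty}k\,\omega_k .
\]
If $\phi$ is plurisuperharmonic, continuous on $\bar\Omega$ in the extended sense, and equal to $f$ on $\bd\Omega$, then $\Umax=P\phi$ by Corollary~\ref{cor:below}. The condition $\Lambda=0$ below resembles the Johnson--Helms criterion \cite{JH} for uniform integrability of supermartingales, but it involves only the boundary data.

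\begin{theorem}\label{thm:main}
Let $\Omega\subset\C^n$, $n\ge2$, be a bounded B-regular domain, let $f\colon\bd\Omega\to[0,+\infty]$ be continuous, and let $E=\set{f=+\infty}$.
\begin{enumerate}[(1)]
\item Problem \eqref{eq:D} has a solution if and only if $Qf$ is locally bounded in $\Omega$. In that case $\Umin$ is the smallest solution.
\item If $E$ is b-pluripolar, then \eqref{eq:D} has a solution, and $\Umax$ is the largest one. The solution is unique if and only if $\Umax\le C(1+\Umin)$ for some constant $C$, and it is then continuous at every point outside a pluripolar set.
\item We have $Qf\le\Umax\le Qf+\Lambda$ on $\Omega$. If $\Lambda$ vanishes at one point, then it vanishes outside a pluripolar set, \eqref{eq:D} has exactly one solution, and this solution is continuous at every zero of $\Lambda$.
\item If $\psi\ge0$ is plurisuperharmonic and $f\le\eps\psi_*+C_\eps$ on $\bd\Omega$ for every $\eps>0$, then $\Lambda=0$ on $\set{\psi<+\infty}$. In particular, {\rm(3)} applies to all tame data.
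\end{enumerate}
\end{theorem}

\begin{proof}
We first examine the boundary values. Let $p\in\bd\Omega\setminus E$ and $k>f(p)$. By Proposition~\ref{prop:basic}(6) and upper semicontinuity, $\omega_k$ tends to $0$ at $p$. Proposition~\ref{prop:key} then gives $\Umax\le u_k+k\omega_k$ near $p$, so $\Umax^*(p)\le f(p)$. Also $Qf\le\Umax$, and $Qf$ is lower semicontinuous on $\bar\Omega$ with boundary values $f$. Hence every function between $Qf$ and $\Umax^*$ tends to $f(p)$ at every $p\in\bd\Omega$.

(1) A solution $u$ majorizes each $u_k$, by maximality. So $u\ge\Umin$, and $Qf$ is locally bounded. Conversely, if $Qf$ is locally bounded, then $\Umin$ is plurisubharmonic. It is maximal because the Monge--Amp\`ere operator is continuous along increasing sequences \cite{BT}. Thus it is a solution.

(2) Let $\psi\ge0$ be plurisuperharmonic with $\psi_*=+\infty$ on $E$, and let $z_0\in\Omega$. Choose a disc in $\Omega$, centered at $z_0$ and lying in a complex line, on which $\psi\not\equiv+\infty$. Polar sets in the plane have zero length, so $\psi$ is finite on some circle $\Gamma$ in this disc centered at $z_0$. By Proposition~\ref{prop:basic}(5), the increasing open sets $\set{\omega_k<1}$ cover $\Gamma$. One of them therefore contains all small translates of $\Gamma$. By Proposition~\ref{prop:key} and the maximum principle on the translated discs, every $u\in\sub(f)$ is at most $k$ on a fixed neighborhood of $z_0$.

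So $\Umax$ is locally bounded, and $\Umax^*$ is plurisubharmonic with boundary values $f$. Hence $\Umax^*\in\sub(f)$ and $\Umax=\Umax^*$. If a plurisubharmonic function is at most $\Umax$ outside a compact subset of $\Omega$, then it belongs to $\sub(f)$, and so it is at most $\Umax$ everywhere. Thus $\Umax$ is maximal. It is the largest solution, since all solutions belong to $\sub(f)$.

Uniqueness now means that $\Umax=\Umin$, so the criterion follows from Corollary~\ref{cor:const}. Since $Qf$ is lower and $\Umax$ is upper semicontinuous,
\begin{equation}\label{eq:cont}
  Qf(z)=\Umax(z)\quad\Longrightarrow\quad\text{every solution is continuous at }z .
\end{equation}
If $\Umax=\Umin$, this applies outside the pluripolar set $\set{Qf<(Qf)^*}$.

(3) If $\Lambda(z)<+\infty$, then $\omega_k(z)<1$ for large $k$, and Proposition~\ref{prop:key} gives $\Umax(z)\le Qf(z)+\Lambda(z)$. Suppose that $\Lambda(z_0)=0$. Choose $k_j\to\infty$ and competitors $\psi_j$ for $\omega_{k_j}$ with $k_j\psi_j(z_0)\le2^{-j}$. Then $\Psi=\sum k_j\psi_j$ is plurisuperharmonic and $\Psi_*=+\infty$ on $E$, so $E$ is b-pluripolar. Where $\Psi$ is finite we have $k_j\psi_j\to0$, and hence $\Lambda=0$. Thus $\Umax=Qf$ outside a pluripolar set, and the assertions follow from (2) and \eqref{eq:cont}.

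(4) On $\set{f\ge k}$ we have $\psi_*\ge(k-C_\eps)/\eps$. Proposition~\ref{prop:basic}(4) gives $\Lambda\le\eps\psi$ for every $\eps>0$.
\end{proof}

\begin{example}
Let $\Omega=\B$ be the unit ball in $\C^n$ and $e_1=(1,0,\dots,0)$. Suppose that $E=\set{e_1}$ and $f=o(1/\abs{1-z_1})$ at $e_1$. Given $\eps>0$, for large $k$ the set $\set{f\ge k}$ lies in $\set{\abs{1-z_1}\le\delta}$ with $\delta=\eps/k$. Then $2\re\bigl(\delta/(1-z_1+\delta)\bigr)$ is a competitor for $\omega_k$, so $\Lambda\le2\eps/\abs{1-z_1}$. Hence $\Lambda\equiv0$, and \eqref{eq:D} has a unique solution, continuous everywhere in $\B$. By Example~\ref{ex:two}, $o$ cannot be replaced by $O$.

This applies to
\[
  f=\frac1{\abs{1-z_1}\log(e^2/\abs{1-z_1})},
\]
which has no plurisuperharmonic majorant, let alone a tame one. Indeed, each $z\in\B$ lies on a complex line through $e_1$. The harmonic measure at $z$ of the corresponding disc belongs to $\mathcal J_z$, and $f$ is not integrable with respect to it. By Proposition~\ref{prop:basic}(3), a majorant would be infinite everywhere.
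\end{example}

The same argument works with a right-hand side. Following \cite{N22}, call a measure $\mu$ \emph{compliant} if $(dd^cu)^n=\mu$ has a bounded plurisubharmonic solution with any prescribed finite continuous boundary values.

\begin{proposition}
Let $\mu$ be compliant and $E$ b-pluripolar. Then $(dd^cu)^n=\mu$ has a locally bounded plurisubharmonic solution with boundary values $f$. If $\Lambda$ vanishes at one point, this solution is unique. If the solutions for finite continuous data are continuous, it is continuous at every zero of $\Lambda$.
\end{proposition}

\begin{proof}
Let $w_k$ be the bounded solution with data $\min\set{f,k}$. By the comparison principle \cite{BT}, $-M\le w_k\le w_{k+1}\le\Umax$ for some $M\ge0$, and every solution $u$ majorizes each $w_k$. In particular $(\lim w_k)^*$ is a solution. In the proof of Proposition~\ref{prop:key}, compare $u-(k+M)\psi$ with $w_k$. The former has Monge--Amp\`ere measure at least $\mu$, so the comparison principle gives $u\le w_k+(k+M)\omega_k$ on $\set{\omega_k<1}$. Hence $u=\lim w_k$ at every zero of $\Lambda$, and we conclude as before.
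\end{proof}

Data with logarithmic poles need not satisfy $\Lambda=0$. They can be handled by Lemma~\ref{lem:const} instead, under either of the following geometric conditions. We write $d(z)=\dist(z,\bd\Omega)$.

\begin{itemize}
\item[(H)] There are $C_0\ge1$ and $0<\alpha\le1$ such that for each $p\in\bd\Omega$ some $b_p\in\psh^c$ satisfies $b_p\le-\abs{z-p}^2$ on $\bd\Omega$ and $b_p\ge-C_0\abs{z-p}^\alpha$ on $\Omega$.
\item[(S)] There are $C_0\ge1$, an open neighborhood $V$ of $E$, and maps $S_t\colon\Omega\to\C^n$, jointly holomorphic in $z\in\Omega$ and complex $t$ near $0$, with $S_0=\mathrm{id}$. For small $t>0$ they satisfy $S_t(\Omega)\subset\Omega$, $\abs{S_t(z)-z}\le C_0t$ on $\Omega$, and $d(S_t(z))\ge t/C_0$ on $\Omega\cap V$.
\end{itemize}

Strictly pseudoconvex domains satisfy (H): take $b_p=A\rho-\abs{z-p}^2$, with $\rho$ a strictly plurisubharmonic defining function and $A$ large. Convex domains containing $0$ satisfy (S), with $S_t(z)=(1-t)z$. Inward deformations were used for Green functions in \cite{Di,DN,DNT}, and (S) is implied by the sectorial inward deformation condition of \cite{DNT}.

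\begin{theorem}\label{thm:extend}
Assume in addition that {\rm(H)} or {\rm(S)} holds, and that $f\le\phi$ on $\bd\Omega$, where $\phi$ is plurisuperharmonic on a connected neighborhood of $\bar\Omega$. Then \eqref{eq:D} has exactly one solution, and it is continuous at every point of $\Omega$ where $\phi<+\infty$.

If moreover $\phi\le C(1+f)$ on $\bd\Omega$, in particular if $f=\phi|_{\bd\Omega}$, then the solution is continuous on all of $\Omega$ and is the locally uniform limit of the $u_k$.
\end{theorem}

\begin{proof}
After adding a constant to $\phi$, we may choose $R>0$ such that $\phi$ is plurisuperharmonic and nonnegative on the $2R$-neighborhood of $\bar\Omega$. By Corollary~\ref{cor:below}, $E$ is b-pluripolar and $\Umax\le\phi$. Let $h=\phi|_{\bd\Omega}$. We claim that for some $C\ge1$,
\begin{equation}\label{eq:claim}
  \Umax\le C(1+Qh)\qquad\text{near }E .
\end{equation}

Let $m(x,r)$ be the mean of $\phi$ over the ball $B(x,r)$, for $x\in\bar\Omega$ and $r<R$. We use three facts.
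\begin{enumerate}[(i)]
\item $\Umax(x)\le m(x,r)$ if $B(x,r)\subset\Omega$, since $\Umax$ is subharmonic and $\Umax\le\phi$.
\item $m(x,r)\le A^{2n}\phi(y)$ if $y\in\bar\Omega$, $B(x,r)\subset B(y,Ar)$ and $Ar<R$, since $\phi$ is superharmonic and nonnegative.
\item $m(x,r)/\log(R/r)$ increases with $r$, since $m(x,r)$ is a nonnegative concave function of $\log r$.
\end{enumerate}

Assume (H). Let $z\in\Omega$ with $d=d(z)$ small, let $p$ be a nearest boundary point, and put $r=(2C_0d^\alpha)^{1/2}\ge d$. By (ii), $\phi\ge M:=3^{-2n}m(z,r)$ on $\bd\Omega\cap B(p,r)$. Hence $M(1+b_p/r^2)\le h$ on $\bd\Omega$, and evaluating at $z$ gives $Qh(z)\ge M/2$. By (i) and (iii),
\[
  \Umax(z)\le m(z,d)\le\frac{\log(R/d)}{\log(R/r)}\,m(z,r)\le 2\cdot3^{2n}\,\frac{\log(R/d)}{\log(R/r)}\,Qh(z).
\]
The quotient of logarithms tends to $2/\alpha$ as $d\to0$, which proves \eqref{eq:claim}.

Assume (S), and let $v_t=\Umax\circ S_t$ for small $t>0$. If $p\in\bd\Omega\cap V$ and $z\in\Omega$ is close to $p$, then $v_t(z)\le m(S_t(z),t/C_0)$ by (i). This is at most a constant depending on $t$. By (ii) it is also at most $C\phi(p)$, with $C$ independent of $t$ and $p$. Near the compact set $\bd\Omega\setminus V$ the function $\Umax$ is bounded, so $v_t^*\le C$ on that set. Thus $v_t$ is bounded above and $v_t^*\le C(1+h)$ on $\bd\Omega$. Proposition~\ref{prop:basic}(2) gives $v_t\le C(1+Qh)$. For fixed $z$, the function $t\mapsto\Umax(S_t(z))$ is subharmonic near $0\in\C$. A segment is not thin at its endpoint \cite[Section~3.8]{Ra}, so $\limsup_{t\to0^+}v_t(z)=\Umax(z)$. This proves \eqref{eq:claim}.

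Lemma~\ref{lem:const}, applied with $Ch$, now gives $\Umax(z)\le\int f\,d\nu$ for all $\nu\in\mathcal J_z$ with $\int h\,d\nu<+\infty$. If $\phi(z)<+\infty$, this includes every $\nu\in\mathcal J_z$, by Proposition~\ref{prop:basic}(3). If $h\le C(1+f)$, it includes every $\nu$ with $\int f\,d\nu<+\infty$. In both cases $\Umax(z)=Qf(z)$ by Proposition~\ref{prop:basic}(1). The theorem follows from \eqref{eq:cont} and Dini's theorem.
\end{proof}

By \cite[Proposition~3.2]{LS}, the Green function with poles along the divisor of $F$ is
\begin{equation}\label{eq:green}
  G_F=\log\abs F+P(-\log\abs F).
\end{equation}

\begin{corollary}
Let $F\not\equiv0$ be holomorphic near $\bar\Omega$, where $\Omega$ is strictly pseudoconvex, or convex and B-regular. Then $G_F-\log\abs F$ extends continuously to all of $\Omega$, and it is the only maximal plurisubharmonic function with boundary values $-\log\abs F$.
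\end{corollary}

\section{Discontinuous solutions}\label{sec:examples}

In this section $\B$ is the unit ball in $\C^n$, $n\ge2$, and $z=(z_1,z')$. Both constructions lower a pluriharmonic function near the boundary circles of a sequence of discs. This forces the envelope down on the discs. Since the discs form a pluripolar set, it costs little elsewhere.

In \cite{W26}, a Poisson kernel is made tame by the rapid collapse of a Hartogs domain. In the ball we use instead a singular measure whose Poisson integral grows slowly. Such measures are familiar from the study of cyclic vectors in Bergman spaces \cite{Sh}.

\begin{theorem}\label{thm:tame}
There is a continuous $\phi\colon\bar\B\to[0,+\infty]$, which is finite, plurisuperharmonic and tame on $\B$, such that $P\phi$ is discontinuous at the origin.
\end{theorem}

\begin{proof}
Let $E_0$ be a Cantor set on the unit circle whose $j$th generation, $j\ge0$, consists of $2^j$ arcs of length $\ell_j=2^{-j}(j+1)^{-1/2}$. It has zero length. Let $\sigma$ be the probability measure on $E_0$ giving mass $2^{-j}$ to each of these arcs. An arc $I$ with $\ell_{j+1}<\abs I\le\ell_j$ meets at most three arcs of generation $j$, so
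\[
  \sigma(I)\le3\cdot2^{-j}\le6\abs I\sqrt{j+2}\le C\abs I\sqrt{\log(e/\abs I)} .
\]
Let $h(z)=\int\frac{1-\abs{z_1}^2}{\abs{\xi-z_1}^2}\,d\sigma(\xi)$. Divide the circle into arcs of length at most $1-\abs{z_1}$, and note that $\abs{z'}^2\le2(1-\abs{z_1})$. This gives
\[
  h(z)^2\le C\log\frac e{1-\abs{z_1}}\le C\log\frac{2e}{\abs{z'}^2}\qquad\text{on }\B .
\]
The function $h$ is pluriharmonic on $\B$ and extends continuously to $\bar\B\setminus E$, where $E=E_0\times\set0$.

By Fatou's construction \cite[Chapter~6]{Ho}, there is a function $a$ in the disc algebra with $\abs a\le1$, $a=0$ on $E_0$, and $\re a>0$ elsewhere on the closed disc. Put $q(z)=-\log\abs{a(z_1)}$. Then $q^2\le C\re\bigl(a(z_1)^{-1/2}\bigr)$. Hence $(h+q)^2$ has a plurisuperharmonic majorant, and every function between $0$ and $h+q$ is tame.

For $j\ge1$ let $w_j=(4^{-j},0,\dots,0)\in\C^{n-1}$ and $D_j=\B\cap\set{z'=w_j}$. Let
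\[
  v(z)=\sum_j\eps_j\log\frac{\abs{z'-w_j}}2 ,
\]
with $\eps_j>0$ chosen so that $v(0)=-1/2$. This function is plurisubharmonic and negative. Let $T_j$ be the set of $z\in\bd D_j$ with $\dist(z_1,E_0)\le2^{-j}$. On $\bd D_j\setminus T_j$ we have $h\le4^j(1-\abs{z_1}^2)=4^{-j}$. Choose a neighborhood $N_j$ of $T_j$ in $\bar\B$, within distance $2^{-j}$ of $T_j$ and with closure disjoint from $E$, so thin that $v\le-h$ on $N_j$. The sets $N_j$ accumulate only at $E$.

Let $\chi_j\colon\bar\B\to[0,1]$ be continuous, supported in $N_j$ and equal to $1$ on $T_j$. Choose a smooth $g_j$ with $\chi_jh-4^{-j}\le g_j\le\chi_jh$ on $\bar\B$. For $A_j$ large, $\theta_j=g_j+A_j(\abs z^2-1)$ is plurisubharmonic. Put
\[
  \theta=\max\set{0,\sup\nolimits_j\theta_j}\qquad\text{on }\bar\B\setminus E .
\]
Since $\theta_j\le0$ outside $N_j$, this is locally a finite maximum. So $\theta$ is continuous, and plurisubharmonic on $\B$. By construction, $0\le\theta\le\min\set{h,-v}$, and $\theta\ge h-4^{-j}$ on $\bd D_j$.

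Let $\phi=q+h-\theta$ off $E$ and $\phi=+\infty$ on $E$. Since $q\le\phi\le q+h$, the function $\phi$ is tame and continuous on $\bar\B$. It is plurisuperharmonic on $\B$. The plurisubharmonic function $q+h+v$ lies below $\phi$, so
\[
  P\phi(0)\ge q(0)+1-\tfrac12 .
\]
On the other hand $\phi\le q+4^{-j}$ on $\bd D_j$, so the maximum principle on $D_j$ gives $P\phi(0,w_j)\le q(0)+4^{-j}$. As $w_j\to0$, the function $P\phi$ is discontinuous at $0$.
\end{proof}

\begin{remark}
By Theorem~\ref{thm:main}, this $P\phi$ is the only solution of its Dirichlet problem, so the problem has no continuous solution. Harnack's inequality for $\re a$ shows that $\phi\le C(1-\log\abs{z'})$. Thus the exceptional set in the first part of Theorem~\ref{thm:extend} cannot be removed either.
\end{remark}

For every plurisuperharmonic majorant $\phi$ of $f$ we have $\Lambda\le\phi$, by Proposition~\ref{prop:basic}(4). The next theorem shows that finiteness of $\Lambda$ outside a pluripolar set gives neither of the conclusions of Theorem~\ref{thm:main}(3).

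\begin{theorem}\label{thm:green}
For every $\eps>0$ there is a function $F\not\equiv0$, holomorphic on $\B$ and continuous on $\bar\B$, with $\abs F\le1$, such that $U=P(-\log\abs F)$ satisfies
\[
  U-U_*\ge1\quad\text{and}\quad F\ne0
\]
on a set $X\subset\B$ whose complement in $\B$ has volume less than $\eps$. Consequently $G_F$ is discontinuous at every point of $X$, and \eqref{eq:D} has more than one solution for $f=-\log\abs F$.
\end{theorem}

\begin{proof}
Put
\[
  s=\frac{1+z_1}{1-z_1},\qquad \tau=\frac{\abs{z'}^2}{\abs{1-z_1}^2},\qquad \kappa=\re s-\tau=\frac{1-\abs z^2}{\abs{1-z_1}^2}.
\]
Then $\re s=\tau$ on $\bd\B\setminus\set{e_1}$, and $\tau$ is constant on each complex line through $e_1$ which meets $\B$. Fix a large $\beta>0$ and a dense sequence $(x_j)_{j\ge1}$ in $\B$.

\emph{The discs.} Let $\delta_1=1/2$, and suppose that $\delta_j$ has been chosen. Take a complex line $L_j$ through $x_j$ which misses $e_1$, and put
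\[
  D_j=L_j\cap\B,\qquad T_j=\bd D_j\cap\set{\abs{z-e_1}\le\delta_j/2}.
\]
We take $L_j$ so close to the line through $x_j$ and $e_1$ that $\re s\le\tau(x_j)+1/j$ on $\bd D_j\setminus T_j$. Let $\nu_j$ be the harmonic measure of $D_j$ at $x_j$. Since $\re s$ is harmonic near $\bar D_j$,
\begin{equation}\label{eq:mass}
  \int_{T_j}\re s\,d\nu_j\ge\kappa(x_j)-1/j .
\end{equation}
Let $v_j=\eps_j\log(\dist(\cdot,L_j)/2)$, with $\eps_j>0$ so small that $\|v_j\|_{L^1(\B)}\le2^{-j}$. Choose an open neighborhood $N_j$ of $T_j$ in $\bar\B$ such that
\[
  \bar N_j\subset B(e_1,\delta_j)\setminus\set{e_1}\qquad\text{and}\qquad v_j\le-\beta\re s\ \text{ on }\bar N_j .
\]
Then choose $\delta_{j+1}<\min\set{\delta_j/2,\dist(e_1,\bar N_j)}$. The sets $N_j$ are disjoint and shrink to $e_1$. The function $v=\sum v_j$ is negative and plurisubharmonic, with $\|v\|_{L^1(\B)}\le1$.

\emph{The factors.} There is a function $\theta_j$, holomorphic near $\bar\B$, such that
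\begin{equation}\label{eq:theta}
\begin{gathered}
  \abs{\theta_j}\le2^{-j-1}\ \text{ on }\bar\B\setminus N_j,\qquad \abs{\theta_j}\le e^{\beta\re s}\ \text{ on }N_j,\\
  \abs{\theta_j}\ge\tfrac14e^{\beta\re s}\ \text{ on }T_j .
\end{gathered}
\end{equation}
To see this, let $\pi$ be the first component of an automorphism of $\B$ taking $D_j$ onto $\B\cap\set{z'=0}$. It maps $\bd D_j$ homeomorphically onto the unit circle, and $\abs\pi<1$ on $\bar\B\setminus\bd D_j$. Let $\chi\colon\bd D_j\to[0,1]$ be continuous, supported in $N_j$ and equal to $1$ on $T_j$. Approximate $\frac12\chi e^{\beta\re s}$ on $\bd D_j$, within $2^{-j-3}$, by a trigonometric polynomial $\sum_{\abs m\le M}c_m\pi^m$. Put $\theta_j=\sum_{\abs m\le M}c_m\pi^{m+N}$ with $N\ge M$. On $\bd D_j$, the modulus $\abs{\theta_j}$ does not depend on $N$, and the inequalities \eqref{eq:theta} are strict. At the other points of $\bar\B$ it decreases to $0$ as $N\to\infty$. By compactness of $\bar\B\setminus N_j$ and $\bar N_j$, \eqref{eq:theta} holds for large $N$.

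The mean of $\log\abs{1+e^{it}\zeta}$ over $t$ is $\log^+\abs\zeta$. After multiplying $\theta_j$ by a suitable unimodular constant, we therefore get from \eqref{eq:mass} and \eqref{eq:theta} that
\begin{equation}\label{eq:gain}
  \int\log\abs{1+\theta_j}\,d\nu_j\ge\int\log^+\abs{\theta_j}\,d\nu_j\ge\beta\bigl(\kappa(x_j)-1/j\bigr)-\log4 .
\end{equation}

\emph{The function $F$.} The product $\Theta=\prod(1+\theta_j)$ converges locally uniformly on $\bar\B\setminus\set{e_1}$. We have $0<\abs\Theta\le2$ outside $\bigcup N_j$, and $\abs\Theta\le4e^{\beta\re s}$ on each $N_j$. Let
\[
  F=\tfrac18(1-z_1)e^{-\beta s}\,\Theta .
\]
Then $\abs F\le\abs{1-z_1}/2$, so $F$ is continuous on $\bar\B$ with $F(e_1)=0$. With $q=\log(8/\abs{1-z_1})$ we have
\[
  \phi:=-\log\abs F=q+\beta\re s-\log\abs\Theta .
\]
The bounds on $\Theta$ give $\log\abs\Theta\le\log4-v$ on $\B$. Hence
\begin{equation}\label{eq:lower}
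  U\ge q+\beta\re s+v-\log4 .
\end{equation}

\emph{The jump.} Suppose that $x_j\notin\bigcup_iN_i$. On $\bar D_j$, the function $F$ is the product of a function holomorphic near $\bar D_j$ and a continuous function without zeros. We may therefore apply the submean inequality to $U\le\phi$ on smaller discs and pass to the limit, obtaining $U(x_j)\le\int\phi\,d\nu_j$. By subharmonicity,
\[
  \sum_{i\ne j}\int\log\abs{1+\theta_i}\,d\nu_j\ge\sum_{i\ne j}\log\abs{1+\theta_i(x_j)}\ge\sum_i\log(1-2^{-i-1})\ge-\log2 .
\]
Together with \eqref{eq:gain}, this gives $U(x_j)\le q(x_j)+\beta\tau(x_j)+\beta/j+\log8$. As the points $x_j$ are dense, $U_*\le q+\beta\tau+\log8$ on the open set $\B\setminus\bigcup\bar N_i$. By \eqref{eq:lower},
\[
  U-U_*\ge\beta\kappa+v-\log32\qquad\text{on }\B\setminus\textstyle\bigcup\bar N_i .
\]
Let $X=\set{z\in\B\suchthat\beta\kappa+v\ge5}$. This set misses each $\bar N_i$, because $\beta\kappa+v\le0$ there. So $F\ne0$ and $U-U_*\ge1$ on $X$. Its complement is contained in
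\[
  \set{\kappa<2\beta^{-1/2}}\cup\set{-v>2\beta^{1/2}-5}.
\]
Since $\|v\|_{L^1(\B)}\le1$, this set has volume less than $\eps$ if $\beta$ was chosen large enough.

The last two assertions follow from \eqref{eq:green} and Theorem~\ref{thm:main}(2).
\end{proof}

Our final example shows that B-regularity alone is not enough in Theorem~\ref{thm:extend}, even when the poles lie along a hyperplane.

\begin{example}
Take $F$, $U$ and $X$ from Theorem~\ref{thm:green}, with $X\neq\emptyset$. Choose a smooth strictly plurisubharmonic exhaustion $\psi\ge U$ of $\B$, and let
\[
  \Omega=\set{(z,w)\in\B\times\C\suchthat\abs{w-F(z)}<e^{-\psi(z)}}\subset\C^{n+1}.
\]
The Hartogs domain $\set{\abs w<e^{-\psi(z)}}$ is strictly pseudoconvex at its boundary points over $\B$. At a point $(p,0)$ with $p\in\bd\B$ it has the barrier $\re\langle z,p\rangle-1$. It is therefore B-regular by Sibony's criterion \cite{Si}, as in \cite[Proposition~3.1]{W26}. The map $(z,w)\mapsto(z,w+F(z))$ takes it biholomorphically onto $\Omega$ and is a homeomorphism of the closures. So $\Omega$ is B-regular.

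Let $U'=P(-\log\abs w)$ on $\Omega$. We have $\abs we^{U(z)}\le\abs{F(z)}e^{U(z)}+1\le2$ on $\Omega$, so $U'(z,w)\ge U(z)-\log2$. Restricting to the graph of $F$ gives $U'(z,F(z))\le U(z)$. Since $\log2<1$, the function $U'$ is discontinuous at $(x,F(x))$ for every $x\in X$. By \eqref{eq:green}, so is the Green function of $\Omega$ with poles along $\set{w=0}$.
\end{example}

This domain has a cuspidal boundary. We have not been able to decide whether Theorem~\ref{thm:extend} holds on every smoothly bounded B-regular domain.

\end{document}
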